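\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\F{\mathcal F}
\def\K{\mathcal K}
\def\J{\mathcal J}
\def\C{\mathcal C}
\def\V{\mathcal V}
\def\G{\mathcal G}
\def\O{\mathcal O}
\def\1{\mathbf 1}
\def\M{{\overline{\mathcal M}}}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\a{\alpha}
\def\t{{\mathbf t}}
\def\gL{\Lambda}
\def\p{\partial}
\def\lan{\langle}
\def\ran{\rangle}

\title[Hodge cohomology of cotangent lines]
{Permutation-equivariant \\ Hodge cohomology \\ of cotangent lines on $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine every group $H^j(\M_{0,n};\Omega^p\otimes L_1^{k_1}\cdots L_n^{k_n})$ with exponents of one sign, together with the action of permutations of the marked points. The answer is a closed formula for a two-parameter deformation of the big J-function of the point. It contains Givental's small J-function and Getzler's formula for the cohomology of $\M_{0,n}$. The dimensions do not depend on the characteristic. For mixed signs, this independence fails at every prime.
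\end{abstract}

\maketitle

\section*{Preface}

Givental's formula \cite{G1} for the small J-function of the point,
\[ J_{pt}(\nu)=(1-q)\,e^{\sum_{r>0}\Psi^r(\nu)/r(1-q^r)}, \]
gives the characters of the $S_n$-modules $H^0(\M_{0,n+1};L^m)$. Products of non-negative powers of cotangent lines have no higher cohomology \cite{Pa}. The formula has since been extended to several descendant inputs \cite{G3, Mi} and to a string equation in all genera \cite{ACHL}, as identities between Euler characteristics.

When the line bundles are tensored with $\Omega^p$, higher cohomology appears, and Euler characteristics no longer determine it. With no cotangent lines it was computed by Getzler \cite{Ge}. With one cotangent line, a closed formula for the Euler characteristics, without the group action, was recently found by Ellis-Bloor \cite{EB}. In general these Euler characteristics are correlators of quantum Hirzebruch K-theory (see \cite{GY}).

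Here we compute the individual groups, as representations, for any number of cotangent lines. The main point is that $\M_{0,n}$ has a stratification, depending on the line bundle, whose long exact cohomology sequences all break into short ones. It plays the role that perfect stratifications play in the work of Atiyah--Bott and Kirwan.

Our results cover non-negative exponents, and by Serre duality non-positive ones. For mixed signs they give only the Euler characteristics. We show at the end that the individual groups in that range depend on the characteristic.

\section*{$S_n$-equivariant Hodge correlators}

For $k\in\ZZ^n$ put $L^k=L_1^{k_1}\cdots L_n^{k_n}$ and
\[ [k]:=\sum_{p,j}(-y)^p(-z)^j\,H^j(\M_{0,n};\Omega^p\otimes L^k). \]
The permutations preserving $k$ act on each term.

An {\em input} is a polynomial $\t(q)=\sum_{m\ge0}t_mq^m$, of any degree, with indeterminate coefficients. We work in the $\lambda$-algebra $\gL=\QQ[[y,z,\Psi^r(t_m)]]$. The variable $\Psi^r(t_m)$ has degree $r$, and $\gL_+$ is the ideal of series of positive order in this grading. The Adams operation $\Psi^r$ raises $y,z$ and the auxiliary variables $q,x$ to the $r$th power. Define
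\[ \lan \t,\dots,\t\ran^{S_n}_{0,n}:=\frac1{n!}\sum_{g\in S_n}\ \sum_{k\ge 0:\ gk=k}\operatorname{tr}_g[k]\prod_{\text{cycles $c$ of $g$}}\Psi^{|c|}(t_{k_c}), \]
where $k_c$ is the value of $k$ on $c$. The variables are independent, so these correlators determine each $H^j(\Omega^p\otimes L^k)$, $k\ge0$, as a representation.

Correlators may have further seats, which are not permuted and in which they are linear. We abbreviate
\[ \lan f;\t\ran:=\sum_{n\ge2}\lan f(L),\t,\dots,\t\ran^{S_n}_{0,n+1}, \]
and introduce the {\em potential} and the {\em big J-function}:
\[ \F(\t):=\sum_{n\ge3}\lan\t,\dots,\t\ran_{0,n}^{S_n},\qquad
\J(q):=\frac{1-q}{1-yq}+\t(q)+\Big\lan\frac{1-yqL}{1-qL};\t\Big\ran. \]

\medskip

{\tt Example 1:} $y=0$. This is the theory of \cite{G1}. For a constant input $\t=\nu$ we get $\J=J_{pt}(\nu)$.

\medskip

{\tt Example 2:} $z=1$. The correlators become twisted Hirzebruch genera. By the holomorphic Lefschetz formula, their traces are quasi-polynomials in the $k_c\in\ZZ$. They are therefore determined by their values at $k\ge0$.

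\medskip

{\tt Example 3:} {\em constant inputs.} The series $\F(\nu)$ consists of the equivariant Poincar\'e polynomials of $\M_{0,n}$ in the variable $yz$.

\medskip

We will use two standard rules. A sum of inputs expands by the binomial formula of \cite{G1}. Attaching to the permuted seats objects with generating function $\a$ amounts to taking $\a$ as the input (plethysm, \cite[Ch.~I, App.~A]{Ma}). The signs in $[k]$ make the second rule compatible with the K\"unneth formula.

\section*{The big J-function of the point}

For $\sigma\in\gL_+$ put
\[ E(\sigma):=e^{\sum_{r>0}\Psi^r(\sigma)/r}=\sum_{r\ge0}h_r(\sigma),\qquad
\theta_u(\sigma):=\frac{E(u\sigma)-1-u^2(E(\sigma)-1)}{u(1-u)}. \]
Here $h_r$, and $e_r$ below, are the complete and elementary symmetric functions. Write $\t_+=\t-t_0$. For a series $f=\sum f_mx^m$ write $\{f\}:=\sum_{m\ge1}t_mf_m$.

\medskip

{\tt Theorem 1.} {\em Put $w(x)=\frac1{1-x}E\big(\frac{(1-y)x}{1-x}\,\eta\big)$, and define $\sigma,\eta\in\gL_+$ by
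\begin{align}
E(\sigma)&=E(\eta)-E((1-y)\eta)\,\{xw\},\label{eq1}\\
\theta_{yz}(\sigma)&=t_0+\frac{E(y\sigma)-E(y\eta)+y\{w\}}{y(1-y)}.\label{eq2}
\end{align}
Then
\[ \J(q)=(1-q)\,E\Big(\frac{1-yq}{1-q}\,\eta\Big)\left(\frac1{1-yq}-E(-y\eta)\Big\{\frac{xw}{1-qx}\Big\}\right). \]}

\medskip

The linear part of (\ref{eq1}), (\ref{eq2}) is equivalent to $\sigma=t_0$, $\eta=\t(1)$. So the system has a unique solution, found degree by degree.

The J-function sees only permutations with a fixed point. The next formula accounts for all of them.

\medskip

{\tt Theorem 2.} {\em Put $u=yz$, $\xi=E(\sigma)-1$ and $\a=\theta_u(\sigma)-t_0$. Then $\F(\t)=G-e_2(\xi-t_0)+\F_+$, where
\begin{align*}
G&=\frac{E((1+u)\sigma)-1-(1+u)\xi}{u^3-u}+\frac{\xi^2}{2(1-u)}-\frac{\Psi^2(\xi)}{2(1+u)},\\
2\F_+&=(1+\xi)\a+\lan\t_+;\t\ran-\frac{\Psi^2(\t_+(1))}{1+y}\\
&\qquad-\frac1y\Big(\J(y)-\t_+(y)-\frac{E((1+y)\sigma)}{1+y}\Big).
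\end{align*}
The term $\lan\t_+;\t\ran$ is read off from Theorem 1.}

\medskip

The next two sections reduce each cohomology group to Euler characteristics, and the third one computes these. The geometric arguments of the first two hold over any field. Characters are always taken over $\CC$.

\section*{Light points}

Let $A\ne\emptyset$ and $B$ be disjoint sets with $|A|+|B|\ge3$. We call the points of $A$ {\em anchors}. Let $\p\subset\M_{0,A\sqcup B}$ be the divisor of curves with a node separating two anchors. Given a normal crossing divisor $\p$, we write
\[ \Omega_c^p:=\Omega^p(\log\p)(-\p). \]
This is the sheaf of regular forms restricting to zero on each component of $\p$.

For $|A|\ge2$ let $W_{A|B}$ be Hassett's space with weight $1$ on $A$ and a small weight on $B$, so that the points of $B$ may coincide. For $|A|=1$ put the anchor at infinity, and let $W_{A|B}$ be the projectivization of $\mathbb A^B/\text{translations}$. We recall the following from \cite{Ha, Ka, Li}.

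The space $W_{A|B}$ is smooth, and its nodal locus $\p$ has normal crossings. The divisor $\p$ and the $L_i$, $i\in A$, on $\M_{0,A\sqcup B}$ are pulled back along the reduction map $\rho:\M_{0,A\sqcup B}\to W_{A|B}$. For $S\subset B$, the diagonal $\Delta_S$ where the points of $S$ coincide is $W_{A|B/S}$. The map $\rho$ blows up the proper transforms of the $\Delta_S$, $|S|\ge3$, in any order in which a set precedes its subsets. (For $|A|=1$ the set $S=B$ is excluded, here and below.) \'Etale locally, $\p$ and the diagonals come from different factors of a product.

A {\em forest} $F$ is a family of subsets of $B$, pairwise nested or disjoint, with labels $1\le\mu_S\le r_S-2$. Here $r_S$ counts the maximal members of $F$ properly contained in $S$, and the points of $S$ outside them. Put $|F|=\sum\mu_S$, and let $B/F$ be obtained by collapsing the maximal members to points. Forests index the familiar monomial bases of \cite{FY}.

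\medskip

{\tt Lemma 1.} {\em With or without logarithmic poles,
\[ R\rho_*\Omega^p(\log\p)\cong\bigoplus_F\Omega^{p-|F|}_{W_{A|B/F}}(\log\p)[-|F|]. \]
On cohomology sheaves the isomorphism is $S_A\times S_B$-equivariant.}

\medskip

{\tt Proof.} Let $\beta$ blow up a smooth center $Z$ of codimension $c$, with exceptional divisor $D$. Pull-back and Gysin maps give
\[ R\beta_*\Omega^p\cong\Omega^p\oplus\bigoplus_{\mu=1}^{c-1}\Omega_Z^{p-\mu}[-\mu], \]
where $\gamma|_Z$ in the $\mu$th summand goes to $[D]^\mu\cup\beta^*\gamma$ (\cite[Ch.~IV]{Gr}, see also \cite{RYYY}). The local product structure allows us to add logarithmic poles.

We show that the lemma holds after each blow-up, with forests made of the sets used so far. Let $S$ be the next set. An earlier center $\Delta_T$ lies in the transform of $\Delta_S$ if $T\supset S$, and is transverse to it if $T\cap S=\emptyset$. Otherwise the two are disjoint once $\Delta_{S\cup T}$ has been blown up. Hence the new center, of codimension $|S|-1$, is an intermediate stage of the same construction for $W_{A|B/S}$. Its exceptional divisors are cut out by the earlier exceptional divisors $D_T$. By induction on $|B|$, its summands are indexed by forests on $B/S$. Together with a label $1\le\mu_S\le|S|-2$, these are exactly the new forests.

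On the summand $F$, the resulting map of sheaves extends a form locally to a form $\gamma$ on $W_{A|B}$ and sends it to $\prod[D_S]^{\mu_S}\cup\rho^*\gamma$. This description is equivariant. $\square$

\medskip

For $|A|\ge2$ the universal curve $\pi$ over $W_{A|B}$ is $W_{A|B\sqcup b}$. Let $D_i$, $i\in A$, be its sections and $\omega$ its dualizing sheaf. Then $\O(D_i)|_{D_i}=L_i^{-1}$, and
\begin{equation}\label{univ}
\begin{gathered}
\p=\pi^*\p+\textstyle\sum D_i,\qquad L_i=\pi^*L_i\otimes\O(D_i),\\
0\to\pi^*\Omega^1(\log\p)\to\Omega^1(\log\p)\to\omega(\textstyle\sum D_i)\to0.
\end{gathered}
\end{equation}
Call $k\in\ZZ^A_{\ge0}$ {\em admissible} if $k\ne0$ and at most one $k_i$ is zero.

\medskip

{\tt Lemma 2.} {\em For admissible $k$, the sheaf $\Omega^p_c\otimes L^k$ on $W_{A|B}$ has no higher cohomology.}

\medskip

{\tt Proof.} For $|A|=1$ this is Bott's vanishing theorem on projective space. Let $|A|\ge2$. We first forget the points of $B$ one at a time. By (\ref{univ}), we need the direct images of
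\[ \O\big(\textstyle\sum(k_i-1)D_i\big)\quad\text{and}\quad\omega\big(\sum k_iD_i\big). \]
These sheaves contain $\O(-\sum_{k_i=0}D_i)$ and $\omega(\sum_{k_i>0}D_i)$ respectively. The latter have $R^1\pi_*=0$, and their direct images are trivial bundles, possibly zero. The quotients are filtered by the bundles $L_i^{-j}$ on $D_i$ with $1\le j\le k_i-1$. Lowering $k_i$ by such a $j$ preserves admissibility. This reduces the lemma to the case when $W_{A|B}$ is a point or $B=\emptyset$.

So let $A=\{0,\dots,n\}$ with $k_1,\dots,k_n\ge1$. Put $X_n=\M_{0,A}$, and let $\pi:X_n\to X_{n-1}$ forget the last point. A {\em monomial} is a product of non-negative powers of cotangent lines pulled back from the $X_j$, $j\le n$. The formulas (\ref{univ}) hold for $\pi$, with $\omega(\sum D_i)=L_n$. Hence $\Omega^p(\log\p)$ is filtered by monomials. Put $K_n=L_1\cdots L_n(-\p)$. It suffices to show that $K_n$ times a monomial has no higher cohomology.

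We claim that $R\pi_*L_n^m$, $m\ge0$, is a vector bundle filtered by monomials. This is clear for $n=3$. For $n>3$, the bundle $L_n(-D_{n-1})$ is the pull-back of $L_n$ under forgetting the point $n-1$. This operation only contracts rational components of the fibers. So $R\pi_*L_n^m(-mD_{n-1})$ is pulled back from the analogous direct image on $X_{n-2}$. Since $L_n$ is trivial on the $D_i$, the quotient $L_n^m/L_n^m(-mD_{n-1})$ is filtered by $L_{n-1}^j$, $0\le j<m$. The claim follows by induction.

The form with residues $1,-1$ at the points $0,1$ is a section of $L_n$ that trivializes it on $D_0$. Therefore $R\pi_*L_n^m(-D_0)$ is a direct summand of $R\pi_*L_n^m$.

Finally, $K_n=\pi^*K_{n-1}\otimes L_n(-D_0)$. Thus $K_n$ times a monomial has the form
\[ \pi^*\Big(K_{n-1}\otimes Q\otimes\prod_{i<n}L_i^{m_i}\Big)\otimes L_n^m\Big(-D_0+\sum_{i<n}m_iD_i\Big), \]
with $Q$ a monomial and $m,m_i\ge0$. The last factor contains $L_n^m(-D_0)$, and the quotient is filtered by bundles $L_i^{-j}$ on $D_i$ with $0\le j\le m_i$. Induction on $n$ completes the proof. $\square$

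\medskip

{\tt Proposition 1.} {\em For admissible $k$ we have, equivariantly,
\[ H^j(\M_{0,A\sqcup B};\Omega_c^p\otimes L^k)=\bigoplus_{|F|=j}H^0(W_{A|B/F};\Omega_c^{p-j}\otimes L^k). \]
This space injects into $H^j(\M_{0,A\sqcup B};\Omega^p\otimes L^k)$.}

\medskip

{\tt Proof.} By the two lemmas and the Leray spectral sequence, both sides equal $H^0(W_{A|B};R^j\rho_*\Omega_c^p\otimes L^k)$. This sheaf is a sum of vector bundles on irreducible varieties not contained in $\p$. So the restriction of its sections to the complement of $\p$ is injective. There $\Omega^p_c=\Omega^p$, and the restriction factors through $H^j(\Omega^p\otimes L^k)$. $\square$

\medskip

Give the points of $B$ the input $\tau$, and a forest the weight $u^{|F|}$. The generating function $\sigma$ of forests with $|B/F|=1$ satisfies
\[ \sigma=\tau+\sum_{r\ge3}(u+\dots+u^{r-2})h_r(\sigma),\qquad\text{that is,}\qquad\theta_u(\sigma)=\tau. \]
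For $u=yz$, Lemma 1 with $|A|=1$ gives $\lan1;\tau\ran=\sum_{r\ge2}(1+\dots+u^{r-2})h_r(\sigma)$. We recover Getzler's formula
\begin{equation}\label{getz}
\tau+\lan1;\tau\ran=E(\sigma)-1,\qquad\tau=\theta_{yz}(\sigma).
\end{equation}

A bar, as in $\lan f_1,\dots,f_r\,|\,\sigma\ran$, will denote correlators made of the Euler characteristics $\sum_p(-y)^p\chi(W_{A|B};\Omega_c^p\otimes L^k)$. The inputs $f_i$ sit at the anchors, the points of $B$ are permuted and carry $\sigma$, and we sum over $|B|$. In $\lan f;\t\,|\,\sigma\ran$ and $\lan\,;\t\,|\,\sigma\ran$ we also sum over the number of permuted anchors with input $\t$. Only terms with $A\neq\emptyset$ and $|A|+|B|\ge3$ are included.

\section*{A perfect stratification}

Let $\M_T\subset\M_{0,n}$ be the closed stratum of a stable tree $T$. A {\em coefficient system} $\C$ assigns a finite-dimensional space $\C_T$ to each $T$ and, functorially, a map $\C_T\to\C_{T'}$ to each contraction $T\to T'$. Let
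\[ \Omega^p(\C)\subset\bigoplus_T\Omega^p_{\M_T}\otimes\C_T \]
consist of the collections $(\gamma_T)$ such that $\gamma_{T'}|_{\M_T}$ is the image of $\gamma_T$ for every contraction.

The functor $\C\mapsto\Omega^p(\C)$ is exact. Indeed, take formal coordinates in which the boundary divisors are coordinate hyperplanes. For each monomial form there is a smallest stratum $\M_T$ on which it does not vanish. Its coefficient in $\gamma_T$ is arbitrary, and determines its coefficients in all the other $\gamma_{T'}$. So the completed stalk is the product, over monomial forms, of the corresponding spaces $\C_T$.

The constant system gives $\Omega^p$. If $Z=\M_T\setminus\p$, where $\p$ is a union of boundary divisors of $\M_T$, then the indicator system $\1_Z$ gives $\Omega_c^p$ on $\M_T$.

Now fix $k\ge0$. A leg $i$ is {\em heavy} if $k_i>0$, and {\em light} otherwise. A vertex is {\em active} if it carries a heavy leg, and {\em passive} otherwise. Remove from the topological tree its active vertices and heavy legs. The components of what remains are the {\em junctions}. A {\em root} is an active vertex or a junction.

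The {\em reduction} $\Gamma$ of a rooted tree is obtained by contracting all edges whose end farther from the root is passive, and all edges between passive vertices of a root junction. In $\Gamma$, a root junction becomes a passive vertex, an edge, or a light leg. All other vertices are active.

The anchors of an active vertex $v$ of $\Gamma$ are its heavy legs and, unless $v$ is the root, the flag pointing to the root. That flag has exponent $0$, so the exponents at $v$ are admissible. The trees with reduction $\Gamma$ are obtained by expanding the vertices of $\Gamma$ without separating their anchors. Their strata thus fill
\[ Z_\Gamma=\M_\Gamma\setminus\p, \]
where $\p$ is the union of the divisors $\p$ of the active factors of $\M_\Gamma$.

We need three coefficient systems. In each, $\C_T$ is a direct sum of spaces $R$ indexed by some roots of $T$.

(i) The constant system, with one leg chosen. The only root is the vertex of this leg if it is heavy, and its junction if it is light.

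(ii) The system $\V$, where $\V_T$ has the active vertices of $T$ as a basis.

(iii) The kernel $\K$ of the map from $\V$ to the constant system that sends each vertex to $1$. Since $T$ is a tree, $\K_T$ is the direct sum over junctions $c$ of the spaces $R_c$ of zero-sum combinations of the active vertices adjacent to $c$.

\medskip

{\tt Proposition 2.} {\em In each of these cases, $H^j(\Omega^p(\C)\otimes L^k)$ has an equivariant filtration with associated graded space
\[ \bigoplus_\Gamma H^j(\M_\Gamma;\Omega_c^p\otimes L^k)\otimes R_\Gamma. \]
The sum is over reduced trees with a root of the corresponding kind.}

\medskip

{\tt Proof.} For a heavy leg $i$ of a rooted tree, let $N_i$ be the set of legs whose path to the root meets the vertex of $i$. The collection $(N_i)$ and the reduction $\Gamma$ determine each other.

Contract an edge. A root vertex goes to an active vertex. A root junction $c$ either survives, or breaks into smaller junctions $c'$ (possibly none), and then $R_c$ maps into the sum of the $R_{c'}$. In every case the sets $N_i$ can only grow. Hence the summands with $\sum|N_i|\ge d$ form a subsystem $\C^d$. The quotient $\C'=\C^d/\C^{d+1}$ is the direct sum of the systems $\1_{Z_\Gamma}\otimes R_\Gamma$ with $\sum|N_i|=d$.

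Put $\C''=\C/\C^{d+1}$, and consider the commutative square
\[ \begin{array}{ccc}
H^j(\Omega^p(\C')\otimes L^k)&\longrightarrow&H^j(\Omega^p(\C'')\otimes L^k)\\
\downarrow&&\downarrow\\
\bigoplus_TH^j(\M_T;\Omega^p\otimes L^k)\otimes\C'_T&\longrightarrow&\bigoplus_TH^j(\M_T;\Omega^p\otimes L^k)\otimes\C''_T.
\end{array} \]
The bottom arrow is injective. The left one is a direct sum over $\Gamma$ of maps whose components at $T=\Gamma$ are injective, by Proposition 1 and the K\"unneth formula. So the top arrow is injective for all $j$. Thus all connecting maps of the sequence $0\to\C'\to\C/\C^{d+1}\to\C/\C^d\to0$ vanish. $\square$

\medskip

Let $\a$ be the total contribution of the reduced trees whose root is a light leg attached to an active vertex. Define $\sigma$ and $\xi$ by
\[ \theta_{yz}(\sigma)=t_0+\a,\qquad\xi=E(\sigma)-1. \]
We will see that these are the series in the theorems.

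At any vertex of $\Gamma$, a flag that is not an anchor is a light leg or leads to a tree counted by $\a$. It therefore carries the input $t_0+\a$. We apply Proposition 1 and Lemma 2 at active vertices, and (\ref{getz}) at a passive one. Case (i) gives
\begin{equation}\label{rec}
\begin{gathered}
\a=\lan1;\t_+\,|\,\sigma\ran-\lan1\,|\,\sigma\ran,\qquad t_0+\lan1;\t\ran=\xi,\\
\lan L^m;\t\ran=\lan L^m;\t_+\,|\,\sigma\ran\quad(m\ge1).
\end{gathered}
\end{equation}

To dispense with the chosen leg we adapt Otter's dissymmetry argument for trees. For $k\ne0$, the map from $\V$ to the constant system is split, non-equivariantly, by the vertex of any heavy leg. So the equivariant sequences
\[ 0\to H^j(\Omega^p(\K)\otimes L^k)\to H^j(\Omega^p(\V)\otimes L^k)\to H^j(\Omega^p\otimes L^k)\to0 \]
are exact. The system $\V$ contributes $\lan\,;\t_+\,|\,\sigma\ran$. For $\K$, write $R_c$ as a permutation module minus the trivial one. The former contributes $\a\xi$. The latter contributes $\F(t_0+\a)-\F(t_0)$, $h_2(\a)$ and $\a t_0$ for the three kinds of root junction. Adding the terms with $k=0$, we get
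\begin{equation}\label{pot}
\F(\t)=\lan\,;\t_+\,|\,\sigma\ran+\F(t_0+\a)+h_2(\a)-\a(\xi-t_0).
\end{equation}

\section*{Euler characteristics}

It remains to compute the barred correlators. As in \cite{G3}, we move the input to one that vanishes at $L=1$. Put
\[ a(x)=\frac{1-y}{1-x},\qquad s=\frac{1-yq}{1-q}. \]
If $\phi$ is a quasi-polynomial, the rational function $\sum_{m\ge1}\phi(m)x^m$ equals $-\phi(0)$ at $x=\infty$. So in a barred correlator the input $xL/(1-xL)$ becomes $-1$ at $x=\infty$. The same applies to the trace of a permutation, with one variable for each cycle.

\medskip

{\tt Lemma 3.} {\em The points of $B$ with input $\sigma$ can be replaced by additional permuted anchors with the constant input $E(\sigma)-1$. In particular, $\lan f;\t\,|\,\sigma\ran=\lan f;\t+E(\sigma)-1\,|\,0\ran$.}

\medskip

{\tt Proof.} Take the Euler characteristics of $\Omega_c^p\otimes L^k$ on $\M_{0,A\sqcup B}$, with the input $\tau=\theta_y(\sigma)$ on $B$. Lemma 1 gives the barred correlator with $\sigma$.

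Alternatively, filter the indicator system of the complement of $\p$ by single open strata. Each stratum has a vertex carrying all anchors, with branches attached at distinct points. By the same filtration, the sum over all possible branches at one point is $\tau+\lan1;\tau\ran|_{z=1}$. This is $E(\sigma)-1$ by (\ref{getz}). $\square$

\medskip

The next lemma is an analogue, for forms, of the string equation of \cite{ACHL}.

\medskip

{\tt Lemma 4.} {\em Define a $\gL$-linear operator $\mathsf S$ on polynomials in $L$ by
\[ \mathsf S1=E(-\eta),\qquad\mathsf S\frac{xL}{1-xL}=E((a(x)-1)\eta)\,\frac{xL}{1-xL}. \]
For $n\ge2$ we have
\[ \lan f,\t,\dots,\t\,|\,\eta\ran^{S_n}=E((1+y)\eta)\,\lan\mathsf Sf,\mathsf S\t,\dots,\mathsf S\t\,|\,0\ran^{S_n}. \]}

{\tt Proof.} Let $\pi:W_{A|B}\to\M_{0,A}$ forget $B$. Let $\p_i$ be the divisor where a node separates $i$ from all other anchors. Iterating (\ref{univ}), we find $\p=\pi^*\p+\sum\p_i$ and $L_i=\pi^*L_i\otimes\O(\p_i)$. The relative logarithmic cotangent bundle is $\bigoplus_b\omega_b$, where $\omega_b$ is pulled back from $\omega(\sum D_i)$ on $W_{A|b}$. For $k_i=m_i+1\ge1$, we thus need the direct image of
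\[ \G_m=\bigotimes_{b\in B}(\O\oplus\omega_b)\otimes\O\big(\textstyle\sum m_i\p_i\big). \]

For $|B|=1$, the $\pi_*\G_m$ filter their union $\mathcal P$ by orders of poles. At $m=0$ we have the constants, and the 1-forms with residues in the zero-sum subspace of $\CC^A$. Each further order $j\ge1$ at the anchor $i$ adds one copy of $L_i^{-j}$ for functions and one for 1-forms.

For general $B$, consider the subbundle of $\mathcal P^{\otimes B}$ spanned by the products of total order at most $m_i$ at each anchor $i$. The pull-back of $D_i$ from $W_{A|b}$ is at most $\p_i$. So exterior multiplication maps this subbundle equivariantly into $\pi_*\G_m$. The map is injective, by the K\"unneth formula on the generic fiber. Forgetting points one at a time, as in Lemma 2, shows that $R\pi_*\G_m$ is a vector bundle filtered by the same line bundles as the source. The determinant of our map is then a non-zero section of a trivial bundle on a projective variety. Hence the map is an isomorphism.

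Consequently, with the inputs $x_iL_i/(1-x_iL_i)$, forgetting $B$ produces the factor $U^{\otimes B}$, where
\[ U=1+y+\sum_{i\in A}\Big(-y+\frac{(1-y)x_i}{1-x_i}\Big)=1+y+\sum_{i\in A}(a(x_i)-1), \]
and $S_A$ permutes the summands. Summation over $B$ turns it into
\[ E(U\eta)=E((1+y)\eta)\prod_iE((a(x_i)-1)\eta), \]
with $S_A$ permuting the factors. This proves the lemma for positive exponents. Zero exponents are obtained by sending the variables of some cycles to $\infty$, where $a=0$. $\square$

\medskip

{\tt Lemma 5.} {\em If $\t(1)=0$ and $n\ge2$, then $\lan f,\t,\dots,\t\,|\,0\ran^{S_n}=0$.}

\medskip

{\tt Proof.} The input is divisible by $1-L$, and the input $1-L$ at the $n$ seats represents the Koszul class $\sum(-1)^r\bigwedge^r(L_1\oplus\dots\oplus L_n)$. So it suffices to find an $S_n$-invariant section of $\bigoplus L_i$ without zeros. (Generic non-invariant sections are used in \cite{Lee}.)

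Let $\phi_j$ be the form with simple poles at the points $j$ and $0$, with residues $1$ and $-1$. Let $v_i\in L_i$ be the value of $\sum_{j\ne0,i}\phi_j$ at the point $i$. Take a component of the curve farthest from the point $0$, and put the special point leading to $0$ at infinity. Its other special points are $m\ge2$ marked points $\zeta_i$. On it $\phi_j=d\zeta/(\zeta-\zeta_j)$ if $j$ is one of them, and $\phi_j=0$ otherwise. Summing over these points gives $\sum\zeta_iv_i/d\zeta=\binom m2\ne0$. $\square$

\medskip

{\tt Proof of Theorem 1.} Given $\sigma$, define $\eta$ by (\ref{eq1}), and put
\[ \Phi=E(\eta)-E(\sigma)=\Big\{\frac x{1-x}E(a(x)\eta)\Big\}. \]
By Lemma 3, $\lan f;\t_+\,|\,\sigma\ran=\lan f;\t_+-\Phi\,|\,\eta\ran$. The polynomial $\mathsf S(\t_+-\Phi)$ vanishes at $L=1$. So Lemmas 4 and 5 leave only the terms with one or two anchors:
\begin{equation}\label{two}
\lan f;\t_+\,|\,\sigma\ran=\lan f\,|\,\eta\ran+\lan f,\t_+-\Phi\,|\,\eta\ran.
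\end{equation}

{\em One anchor.} Polynomial forms on $\CC$ have the character $s$. Those on $\CC^B/\CC$ therefore have the character $s^{\otimes B}/s$. Contraction with the Euler field is exact in degrees $m\ge1$, and its kernel consists of the sections of $\Omega^\bullet(m)$ on the projectivization. Hence
\[ (1-y)\Big\lan\frac{qL}{1-qL}\,\Big|\,\eta\Big\ran=\frac{E(s\eta)-1}s-E(\eta)+1. \]

{\em Two anchors.} Put them at $0$ and $\infty$, and the points of $B$ at $\zeta_b$. Then $W_{A|B}$ is the toric variety of Losev and Manin \cite{LM}. Its invariant divisors $D_S$ correspond to the proper non-empty sets $S\subset B$ of points approaching $0$. A monomial $\prod\zeta_b^{n_b}$ with $\sum n_b=m_2-m_1$ defines a rational section of $L_1^{m_1}L_2^{m_2}$, with
\begin{equation}\label{ord}
\operatorname{ord}_{D_S}=m_1+\textstyle\sum_{b\in S}n_b.
\end{equation}
In particular $L_1L_2=\O(\p)$. For $m_1,m_2\ge0$ the section is regular exactly when
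\[ m_1=r+\textstyle\sum\max(-n_b,0),\qquad m_2=r+\sum\max(n_b,0) \]
for some $r\ge0$. The bundle $\Omega^1(\log\p)$ is trivial, and its exterior algebra has the character $(1-y)^{\otimes B}/(1-y)$. Since $(1-y)(1+\frac q{1-q}+\frac x{1-x})=s-1+a(x)$, Lemma 2 gives
\[ (1-y)\Big\lan\frac{qL}{1-qL},\frac{xL}{1-xL}\,\Big|\,\eta\Big\ran=\frac{qx}{1-qx}\Big(E\big((s-1+a(x))\eta\big)-1\Big). \]

Put $P(q)=(1-y)\lan\frac{qL}{1-qL};\t_+\,|\,\sigma\ran$. We substitute the two formulas in (\ref{two}), using $x=\infty$ for the constant input:
\begin{align*}
P(q)&=\frac{E(s\eta)-1}s-\xi-\t_+(q)\\
&\qquad+E((s-1)\eta)\Big\{\Big(\frac{qx}{1-qx}-\frac x{1-x}\Big)E(a(x)\eta)\Big\}\\
&=\frac{E(s\eta)-1}s-\xi-\t_+(q)-(1-q)E((s-y)\eta)\Big\{\frac{xw}{1-qx}\Big\}.
\end{align*}
By (\ref{rec}), $\J(q)=1/s+\t_+(q)+\xi+P(q)$. This is the stated formula.

The same two formulas at $q=\infty$, where $s=y$, give
\[ (1-y)\lan1;\t_+\,|\,\sigma\ran=\xi-\frac{E(y\eta)-1}y+\{w\}. \]
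Subtract the case $\t_+=0$, in which $\eta=\sigma$. By (\ref{rec}) the result is $(1-y)\a$. This is equation (\ref{eq2}). $\square$

\medskip

{\tt Proof of Theorem 2.} Put $\lambda_n=\sum(-y)^p\Omega^p_c$ on $\M_{0,n}$, with all points anchors. For $n\ge3$, let $\pi$ forget an extra point $0$. By (\ref{univ}),
\[ \lambda_{n+1}\,L^k\,\frac{1-L_0}{1-yL_0}=\pi^*(\lambda_nL^k)\,(1-L_0)\,\O\big(\textstyle\sum(k_i-1)D_i\big). \]
The last factor can be dropped, because the residue trivializes $L_0$ on $\bigsqcup D_i$ equivariantly. Next, $\pi_*(1-L_0)=2-\CC^n$, and multiplication by the permutation module $\CC^n$ singles out one seat. Therefore
\[ 2\lan\,;\t\,|\,0\ran=\Big\lan\frac{1-L}{1-yL}+\t(L);\t\,\Big|\,0\Big\ran-\frac{\Psi^2(\t(1))}{1+y}. \]
The last term removes $n=2$, where the transposition acts on $L_0$ by $-1$.

By Lemma 3, $\lan\,;\t_+\,|\,\sigma\ran=\lan\,;\xi+\t_+\,|\,0\ran-\lan\,;\xi\,|\,0\ran$. We apply the last formula to both terms, using (\ref{rec}) and
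\[ \frac{1-L}{1-yL}=1-\frac{1-y}y\cdot\frac{yL}{1-yL}. \]
This gives
\[ 2\lan\,;\t_+\,|\,\sigma\ran=(1+\xi)\a+\lan\t_+;\t\ran-\frac{\Psi^2(\t_+(1))}{1+y}-\frac{P(y)-P_0(y)}y, \]
where $P_0(q)=(E(s\sigma)-1)/s-\xi$. At $q=y$ we have $s=1+y$, so the right side is $2\F_+$.

For a constant input $\tau=\theta_u(\sigma)$, Getzler's formula \cite{Ge} reads $\F(\tau)=G-e_2(\xi-\tau)$. (Here $G$ counts trees with a chosen vertex, through configurations of at least three points on $\CC P^1$ modulo $PGL_2$. One adds $h_2(\xi-\tau)$ for a chosen edge and subtracts $(\xi-\tau)^2$ for an oriented one.) Substitute $\tau=t_0+\a$ in (\ref{pot}), and use $e_2(X-\a)=e_2(X)-\a X+h_2(\a)$ with $X=\xi-t_0$. $\square$

\section*{Consequences}

{\tt Corollary 1.} {\em For a constant input $\nu$,
\[ \J=\frac{1-q}{1-yq}\,\exp\sum_{r>0}\frac{(1-y^rq^r)\,\Psi^r(\sigma)}{r(1-q^r)},\qquad\text{where }\ \theta_{yz}(\sigma)=\nu. \]}

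{\tt Proof.} All braces in Theorem 1 vanish, and $\eta=\sigma$. $\square$

\medskip

At $y=0$ we have $\sigma=\nu$, and this is the theorem of \cite{G1}. At $q=0$ it is (\ref{getz}). Setting $z=1$ and $\Psi^r(\nu)=0$ for $r>1$ gives the formula of \cite{EB}, with the opposite sign of $y$.

\medskip

{\tt Corollary 2.} {\em Let $k\ge0$ have exactly $r\ge1$ positive entries, and put $\delta=\max(0,\,n-3-\lceil r/2\rceil)$. Then $H^j(\M_{0,n};\Omega^p\otimes L^k)=0$ for $j>\min(p,\delta)$, while $H^j(\M_{0,n};\Omega^j\otimes L^k)\ne0$ for $0\le j\le\delta$.}

\medskip

{\tt Proof.} Apply Propositions 1 and 2 with a heavy leg chosen. A summand in degree $j>0$ has $j\le p$, and consists of a tree $\Gamma$ with a forest at each vertex. Insert the members $S$ of the forests as passive vertices. We get a stable tree, in which $\sum(\operatorname{val}v-2)=n-2$ and $\mu_S\le\operatorname{val}S-3$. A vertex with $i$ heavy legs has $\operatorname{val}v-2\ge\max(1,i-1)\ge i/2$. Hence $j\le n-3-r/2$.

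Conversely, let $1\le j\le\delta$. Keep one or two heavy legs at the root, according to the parity of $r$. Attach the light legs to the root, and attach the other heavy legs to it in pairs, through trivalent vertices. Take the forest with one member, labelled $j$: the whole of $B$ for even $r$, and all of $B$ but one point for odd $r$. All the spaces $W_{A|B/F}$ are then points, and we get a line in $H^j(\Omega^j\otimes L^k)$. For $j=0$, note that $L^k$ is globally generated. $\square$

\medskip

For instance, let all $k_i$ be positive. Higher cohomology first occurs at $n=8$. There it consists of $H^1(\Omega^1\otimes L^k)$, with one line for each of the $105$ pairings of the marked points.

\medskip

{\tt Corollary 3.} {\em If $k\ge0$ or $k\le0$, then $\dim H^j(\M_{0,n};\Omega^p\otimes L^k)$ is the same over all fields. For a fixed sign and a fixed set of non-zero exponents, it is a polynomial in these exponents.}

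\medskip

{\tt Proof.} For $k=0$ use Lemma 1. For other $k\ge0$, Propositions 1 and 2 express the dimension as a sum of products of Euler characteristics on the spaces $W_{A|B}$, which are smooth and projective over $\ZZ$. The index set of the sum depends only on which legs are heavy. For $k\le0$ use Serre duality. $\square$

\medskip

The hypothesis on signs cannot be removed.

\medskip

{\tt Proposition 3.} {\em For every prime $\ell$, the dimension of
\[ H^2(\M_{0,\ell+4};\Omega^1\otimes L_1^{\ell}L_2^{-\ell-2}) \]
is larger in characteristic $\ell$ than in characteristic $0$.}

\medskip

{\tt Proof.} Let $A=\{1,2\}$ and $B=B_0\sqcup\{b\}$ with $|B_0|=\ell+1$. Put $\mathcal L=L_1^\ell L_2^{-\ell-2}$. By Lemma 1, each torus weight space of $H^2(W_{A|B};\Omega^1\otimes\mathcal L)$ is a direct summand of our group. By semicontinuity, no summand gets smaller in characteristic $\ell$. So it suffices to find one weight space that gets larger. Take the weight of the monomial $\zeta_b^{-\ell-1}\prod_{i\in B_0}\zeta_i^{-1}$.

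The cones of the fan are the chains of sets $S$. The weight space of $H^j(\mathcal L)$ is the reduced cohomology $\widetilde H^{j-1}$ of the complex of chains of those $S$ along which the monomial has a pole \cite[\S7]{Da}. By (\ref{ord}), these are $B_0$ and the sets containing $b$. The complex is the disjoint union of a point and a cone. So the weight space is a line for $j=1$, and zero otherwise.

The weight occurs in the cohomology of $\mathcal L|_{D_S}$ only if the order (\ref{ord}) is zero, that is, for $S=B_0\setminus\{i\}$. The complex for this divisor consists of the two points $B_0$ and $S\cup\{b\}$, one in each component. Thus restriction to $D_S$ is an isomorphism in our weight.

Now tensor the residue sequence $0\to\Omega^1\to\Omega^1(\log\p)\to\bigoplus\O_{D_S}\to0$ with $\mathcal L$, and use the basis $d\log(\zeta_i/\zeta_b)$, $i\in B_0$. The weight space of $H^2(\Omega^1\otimes\mathcal L)$ is the cokernel of the square matrix of size $\ell+1$ with zeros on the diagonal and ones elsewhere. Its determinant is $\pm\ell$. $\square$

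\end{document}
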